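\documentclass[12pt]{article}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par\medskip}
\newcommand{\proof}{\par\noindent{\bf Proof\/: }}

\title{A Short Proof of Truth Revelation in the Greedy Combinatorial Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lehmann, O'Callaghan and Shoham showed that a greedy allocation, with suitable
payments, is a truthful combinatorial auction for single-minded bidders.
The standard proofs show that the allocation is monotone, identify the payments
with critical values, and then treat false bundles and false amounts
in turn.
We give a direct proof.
A single run of the greedy algorithm without a given bidder puts a price on
every bundle: its size times the highest average amount of a winning bid that
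meets it.
One short lemma shows that this is the price the bidder faces, and truthfulness
follows because the price visibly grows with the bundle.
The proof uses no outside result, allows ties, and covers every bid-monotone
sorting criterion.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This article is about the greedy mechanism of Lehmann, O'Callaghan and
Shoham~\cite{LOS}, which sells bundles of goods to bidders who want one bundle
each.
The main result of their paper (Theorem~5 in the arXiv version) is that no such
bidder gains by misreporting his bundle, his value, or both.

The original proof introduces four axioms, derives truthfulness from them
through five lemmas and a theorem, and then verifies the axioms for the greedy
mechanism.
The shortest version known to us is that of Blumrosen and
Nisan~\cite[Section~11.2]{BN}, who keep this plan and condense the axioms into
two, monotonicity and critical payment.
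We shall instead write down the price of every bundle explicitly.
The formula has two useful features:
\begin{itemize}
\item it involves only the bids of the other bidders, through one run of the
greedy algorithm that is the same for all bundles, and
\item it is a product of two factors, neither of which can decrease when the
bundle is enlarged.
\end{itemize}
Once the mechanism is known to sell at these prices, there is almost nothing
left to prove.
The whole argument is in section~\ref{sec:truthful}.
Sections~\ref{sec:single} and~\ref{sec:greedy} recall the definitions
of~\cite{LOS}, and section~\ref{sec:norms} treats other sorting criteria.

{\em Note}: Proving truthfulness by exhibiting prices that a bidder cannot
influence is an old idea. It is the easy half of the taxation
principle~\cite{Hammond}, which Yokoo~\cite{Yokoo} made into a design method
for combinatorial auctions.
Gonczarowski, Heffetz and Thomas~\cite{GHT} describe a player's options in
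matching mechanisms by running an algorithm without her, and obtain in this way
a short proof that Top Trading Cycles is strategyproof.
We claim only the short argument that carries out this idea for the payments
defined in~\cite{LOS}.

\section{Single-minded bidders}
\label{sec:single}
Let $G$ be a finite set of goods. A {\em bundle} is a non-empty subset of
$G$.\footnote{The average amount used below is undefined for the empty set.
Nothing changes if one admits bids for it. They are always granted free of
charge, which is the best possible outcome for a bidder who wants the empty set
and is worth $0$ to any other.}
Each bidder $j$ submits one {\em bid} $\langle s(j) , a(j) \rangle$, made of a
bundle and a non-negative real {\em amount}. We use the same letter for a bidder
and his bid.
A bid $i$ {\em meets} a bundle $s$ if $s(i) \cap s \neq \emptyset$, and it
{\em conflicts} with a bid $j$ if it meets $s(j)$.

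\begin{definition}
\label{def:single}
A single-minded bidder of type $\langle s , v \rangle$, where $s$ is a bundle
and $v \geq 0$, has value $v$ for every set of goods containing $s$ and value
$0$ for every other set.
His utility is his value for the goods he receives minus his payment.
\end{definition}

\begin{definition}
\label{def:truthful}
A mechanism is truthful for single-minded bidders if, whatever the other bids
are, no bid gives a bidder of type $\langle s , v \rangle$ a higher utility than
the bid $\langle s , v \rangle$.
\end{definition}

\section{The greedy allocation and its payments}
\label{sec:greedy}
The {\em average amount} of a bid $j$ is $c(j) = a(j) / |s(j)|$.
Let $L$ list the bids by non-increasing average amount.
The words {\em first}, {\em earlier} and {\em after} refer to this list.
Ties are excluded by assumption in~\cite{LOS}. We allow them and break them by
a fixed numbering of the bids, so that no bidder can affect the relative order
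of the other bids.

The greedy allocation goes down $L$. It {\em grants} a bid that conflicts with
no earlier granted bid and {\em denies} any other.
A granted bid receives its bundle. A denied bid receives nothing and pays
nothing.

\begin{definition}[Greedy payments]
\label{def:payment}
For a granted bid $j$, let $n(j)$ be the first bid $i$ after $j$ such that $j$
is the one and only bid granted before $i$ that conflicts with $i$.
Bidder $j$ pays $|s(j)| \times c(n(j))$, or zero if there is no such bid.
\end{definition}

The bid $n(j)$ is defined by a run in which $j$ takes part, and that run depends
on both his bundle and his amount. The next section removes this dependence.

\section{The greedy mechanism is truthful}
\label{sec:truthful}
Fix a bidder $j$ and all the other bids.
The {\em trial run} is the greedy allocation applied to those other bids alone.
Let $W$ be the set of bids it grants. This set does not depend on what $j$ bids.
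For a bundle $s$, let $w(s)$ be the first bid of $W$ that meets $s$, if there is
one.
The run that includes $j$'s bid is the {\em real run}.

\begin{lemma}
\label{le:trial}
Suppose $j$ bids $\langle s , a \rangle$.
His bid is denied if and only if $w(s)$ exists and precedes it.
If it is granted, then $n(j) = w(s)$, or neither exists.
\end{lemma}
\proof
The two runs are identical until the real run reaches $j$.
So $j$ is denied exactly when an earlier bid of $W$ meets $s$, which is the
first claim.

Suppose $j$ is granted, and go down the rest of the list in both runs together.
Let $i$ be a bid reached with no disagreement so far, so that the bids granted
before $i$ are the same in both runs, apart from $j$.
Then each of the statements
\begin{itemize}
\item[(a)] the two runs disagree on $i$,
\item[(b)] in the real run, $j$ is the one and only bid granted before $i$ that
conflicts with $i$,
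\item[(c)] $i$ belongs to $W$ and meets $s$,
\end{itemize}
says exactly that $i$ meets $s$ and conflicts with no earlier bid of $W$.
The first bid on which the runs disagree is therefore both $n(j)$ and $w(s)$.
If they never disagree, neither exists.
\QED

The main result of~\cite{LOS} now follows.

\begin{theorem}
\label{the:main}
The greedy allocation with the greedy payments is truthful for single-minded
bidders.
\end{theorem}
\proof
Define the {\em price} of a bundle $s$ by
\begin{equation}
\label{eq:price}
\pi(s) = |s| \times \max \{ c(i) \mid i \in W , \ i \mbox{ meets } s \} ,
\end{equation}
where an empty maximum is $0$ and a non-empty one is attained at $w(s)$.
By Lemma~\ref{le:trial} and the order of $L$, any bid $\langle s , a \rangle$
of $j$ is
\begin{equation}
\label{eq:sale}
\mbox{either granted and charged } \pi(s) \leq a , \quad
\mbox{or denied, with } a \leq \pi(s) .
\end{equation}
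Neither factor in~(\ref{eq:price}) decreases when the bundle is enlarged, so
\begin{equation}
\label{eq:grow}
s \subseteq s' \ \Rightarrow \ 0 \leq \pi(s) \leq \pi(s') .
\end{equation}

Let $j$ have type $\langle s , v \rangle$.
By~(\ref{eq:sale}), the truthful bid gives him utility
$\max \{ 0 , v - \pi(s) \}$.
A bid $\langle s' , a' \rangle$ can give him positive utility only if it is
granted and $s \subseteq s'$. It then gives him
$v - \pi(s') \leq v - \pi(s)$.
\QED

Let us follow the two runs on an example.

\begin{example}
\label{ex:prices}
The goods are $A$, $B$ and $C$.
Blue bids $10$ for $\{B\}$, Green bids $18$ for $\{A , B\}$ and Black bids $12$
for $\{A , C\}$. Their average amounts are $10$, $9$ and $6$.
The trial run for a fourth bidder, Red, grants Blue's and Black's bids.
So Red faces the prices $6$ for $\{A\}$, $12$ for $\{A , C\}$, $20$ for
$\{A , B\}$ and $30$ for all three goods.

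Suppose Red bids $11$ for $\{A\}$. He heads the list and his bid is granted.
Both runs then grant Blue's bid and deny Green's.
They first disagree on Black's bid, and Red pays $6$.
Green asks for $A$ at a higher average amount than Black, but he is not in $W$
and has no effect on the price.
\end{example}

We may now say what has been saved.
The proofs of~\cite{LOS,BN} have four things to establish.
The allocation must be shown monotone, by comparing lists in which $j$'s bid
stands at different places.
The payment must be shown to be the critical value, by moving that bid to either
side of $n(j)$.
The critical value must be shown to grow with the bundle, which reduces a false
bundle to a false amount.
Finally, false amounts are excluded by cases.
Here the first two steps give way to Lemma~\ref{le:trial}, in which no bid is
moved. The third is read off formula~(\ref{eq:price}), and one inequality covers
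all false bids.

Running the algorithm without a bidder is not new in this context.
The informal description of $n(j)$ in~\cite{LOS} appeals to such a run, and
Roughgarden's notes~\cite{Rough} define the payments by it, before treating
false bundles and false amounts separately.
Lucier and Borodin~\cite{LB} regard the critical value as a function of the
bundle, defined as an infimum of winning amounts, and by~(\ref{eq:sale}) that
function is $\pi$.
The saving comes from starting with its closed form, in which the same set $W$
serves the true bundle and every false one.

\section{Other norms and other opponents}
\label{sec:norms}
In~\cite{LOS} the bids may be sorted by any bid-monotone norm, although the
payments are written out only for the average amount.
This generality matters, since the approximation ratio $\sqrt{|G|}$ is obtained
there with the norm $a / \sqrt{|s|}$.
We shall check that our proof covers all these norms.

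A real function $N(s , a)$ of a bid is a {\em bid-monotone norm} if it is
strictly increasing in $a$ and does not increase when $s$ is enlarged.
No continuity is assumed.
We write $N(i)$ for the norm of bid $i$, and sort $L$ by non-increasing norm,
with ties broken as before.
The amount needed on a bundle $s$ to match a bid $i$ is
\[
m(s , i) = \inf \{ x \geq 0 \mid N(s , x) \geq N(i) \} ,
\]
with $\inf \emptyset = \infty$.
A granted bid $j$ now pays $m(s(j) , n(j))$, or zero if there is no $n(j)$.
For the norm $a / |s|^{l}$, $l \geq 0$, this payment is
$|s(j)|^{l} \times N(n(j))$, and $l = 1$ gives Definition~\ref{def:payment}.

\begin{theorem}
\label{the:norms}
For every bid-monotone norm, the greedy allocation with these payments is
truthful for single-minded bidders.
\end{theorem}
\proof
Lemma~\ref{le:trial} makes no use of the sorting criterion. Put
\[
\pi(s) = \max \{ m(s , i) \mid i \in W , \ i \mbox{ meets } s \} ,
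\]
an empty maximum being $0$.
A non-empty maximum is attained at $w(s)$, because $m(s , i)$ is non-decreasing
in $N(i)$.

If $\langle s , a \rangle$ precedes $i$, then $N(s , a) \geq N(i)$, so
$m(s , i) \leq a$.
If it comes after $i$, then $N(s , x) < N(s , a) \leq N(i)$ for all $x < a$, so
$a \leq m(s , i)$.
Taking $i = w(s)$ and applying Lemma~\ref{le:trial} gives~(\ref{eq:sale}).
If there is no $w(s)$, the bid is granted and charged $0 = \pi(s)$,
so~(\ref{eq:sale}) holds again.
In particular all payments are finite.

If $s \subseteq s'$, every bid $i$ that meets $s$ meets $s'$, and
$m(s , i) \leq m(s' , i)$ because $N(s , x) \geq N(s' , x)$ for all $x$.
This gives~(\ref{eq:grow}).
The last paragraph of the proof of Theorem~\ref{the:main} uses only these two
facts.
\QED

We have assumed nothing about who placed the other bids, or why.
The proofs therefore also give two extensions noted in~\cite{LOS}.
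The truthful bid remains the best bid of a single-minded bidder when his
opponents submit several bids each, and when the seller enters reserve prices as
bids.

\section{Conclusion}
\label{sec:conclusion}
To each bidder, the greedy mechanism is a price list, computed from the
allocation that would have been made without him.
He gets the bundle he names if he offers more than its price, and does not if he
offers less.
Larger bundles are never cheaper, so he can do no better than to name the bundle
he wants and offer what it is worth to him.

The argument relies on the greedy algorithm deciding each bid from the earlier
ones alone.
For allocation algorithms of other kinds, the axioms of~\cite{LOS} remain the
natural tool.

\end{document}
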